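\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\convd}{\overset{d}{\longrightarrow}}

\begin{document}

\title{Invariance principles for pruning of arbitrary trees:\\ the equality case of Lyons' inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
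\maketitle

\begin{abstract}
Lyons showed that a randomly pruned tree survives with a probability between one and two times a capacity. We prove that the factor two is attained asymptotically if and only if the surviving tree, with electrical voltage as height, converges to the Brownian continuum random tree. The underlying trees and pruning probabilities are arbitrary. The result extends to multitype branching processes, with no assumption of homogeneity, ergodicity or finite moments. We also determine the distance of the factor from two, up to universal constants: it is the expected chance of success of the family of the most recent common ancestor. This gives a Lindeberg--Feller theorem for trees. Finally, we give a necessary and sufficient condition for the associated pruning processes to converge to the Aldous--Pitman pruning process.

\emph{AMS 2020 subject classifications: Primary 60J80; Secondary 60F17, 60K35.}
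\end{abstract}

\section{Introduction}

Let $T$ be a finite tree with root $o$, and let $\partial$ be a non-empty set of leaves other than $o$. We \emph{prune} $T$ by retaining each edge $e$ independently with probability $q_e\in(0,1)$, and write $K$ for the component of the root. If $T$ is regular and $q_e$ is constant, then $K$ is a truncated Galton--Watson tree. In general $K$ has no self-similarity, but its survival probability $p=\bP(o\leftrightarrow\partial)$ is still governed by an electrical network. Give the edge $e$ with upper end $y$ the conductance $\bP(o\leftrightarrow y)/(1-q_e)$, and let $C$ be the effective conductance between $o$ and $\partial$.

\begin{thm}[Lyons \cite{Ly}, Marchal \cite{Ma}]\label{lyons}
For every tree and all retention probabilities,
\[
\frac{C}{1+C}\le p\le 1-e^{-2C}\le\frac{2C}{1+C}.
\]
\end{thm}

Scaling limits are known in much less generality. Galton--Watson trees converge to the Brownian tree or to L\'evy trees \cite{Al,DL02}. He and Winkel \cite{HW} proved that their pruning processes then converge too, for pruning at edges to the process of Aldous and Pitman \cite{AP}. L\"ohr, Voisin and Winter \cite{LVW} allow general trees, but take their convergence as a hypothesis. The Brownian limit has been extended to finitely or countably many types \cite{Mi,dR}, to branching diffusions and branching Markov processes \cite{Po,HP}, to random environments \cite{CKM}, and to quenched percolation on Galton--Watson trees \cite{AL}. See \cite{Ke,Mic,AV} for related theorems of Kolmogorov and Yaglom type. These extensions rely on regularity or averaging properties of the model.

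In this paper we ask which pruned trees, and more generally which branching processes, have a Brownian genealogy when no such structure is assumed. A \emph{branching process with targets} consists of
\begin{itemize}
\item a standard Borel space of types, some of which are called \emph{targets};
\item for each type, the law of a finite list of types, the \emph{family} of an individual of that type, which is empty for targets;
\item a progenitor $\varnothing$ of a fixed non-target type.
\end{itemize}
Individuals reproduce independently given their types. Types within a family may depend on each other in any way. We assume that the type records the generation and that the number of generations is bounded. Let $\tau$ be the family tree and $\sS$ the event that $\tau$ contains a target. We assume that $p=\bP(\sS)>0$.

The \emph{history} of $v\in\tau$ consists of its line of descent together with the families of its strict ancestors. An \emph{additive statistic} is a sum $Y$, over the targets $v\in\tau$, of a nonnegative measurable function of the history of $v$. The \emph{capacity}
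\[
c=\sup\left\{\frac{(\bE Y)^2}{\bE Y^2}\colon Y\text{ additive},\ 0<\bE Y^2<\infty\right\}
\]
is the best lower bound on $p$ that the weighted second moment method gives. Pruned trees fit this framework with $c=C/(1+C)$, see Section \ref{secperc}.

Let $\pi(v)$ be the conditional probability, given the family of $v$, that a target descends from $v$, and set $\pi(v)=1$ for targets. On $\sS$, let $v^*$ be the most recent common ancestor of all targets. We define
\[
\eta=\bE[\pi(v^*)\,|\,\sS].
\]
Thus $\eta$ is small when the family of the common ancestor was unlikely to succeed. Our first result says that $\eta$ measures the deficit in Lyons' inequality.

\begin{thm}[Deficit in Lyons' inequality]\label{thmdef}
Every branching process with targets satisfies
\[
\frac{2}{1+\eta}\le\frac pc\le 2-\frac\eta3 .
\]
The lower bound is attained, and the constant $1/3$ cannot be increased.
\end{thm}

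The supremum defining $c$ is attained by an explicit statistic $W$ with $\bE W=c$, constructed in Section \ref{secopt}. The \emph{mass} $m(v)$ is the conditional mean, given the history of $v$, of the contribution of the subtree of $v$ to $W$. The \emph{height} $h(v)$ is the total mass of the siblings of $v$ and of the siblings of its ancestors. We will see that $h\le1$. We turn $\tau$ into a real tree $\cT$ by placing each $v$ at height $h(v)$ and attaching to each target a final segment that ends at height $1$.

Let $\bT$ be the Gromov--Hausdorff space of compact rooted real trees. Let $\cB$ be the Brownian tree conditioned to exceed height $1$ and truncated at that height.

\begin{thm}[Invariance principle for branching processes]\label{thmmain}
For any sequence of branching processes with targets, the following are equivalent as $n\to\infty$.
\begin{enumerate}
\item[\rm(a)] (Kolmogorov) $p_n/c_n\to2$.
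\item[\rm(b)] (Negligibility) $\eta_n\to0$.
\item[\rm(c)] (Yaglom) Given $\sS_n$, the variable $W_n/\bE[W_n|\sS_n]$ converges in distribution to ${\rm Exp}(1)$.
\item[\rm(d)] (Aldous) Given $\sS_n$, we have $\cT_n\convd\cB$ in $\bT$.
\end{enumerate}
\end{thm}

So the convergence of one number is equivalent to the convergence of the whole tree. Condition (b) plays the part that negligibility of the largest summand plays in the central limit theorem.

We next let the pruning evolve in time. Give each $u\ne\varnothing$ a finite rate $\lambda(u)\ge0$ that depends on its history, and remove $u$, its edge and its descendants at an independent exponential time of that rate. This yields a decreasing process $(\cT(\theta),\theta\ge0)$ of subtrees of $\cT$. Define the cumulative rate $\Lambda(z)$ of a point $z\in\cT$ by $\bP(z\in\cT(\theta)\,|\,\tau)=e^{-\theta\Lambda(z)}$. Let $\bQ$ be the law obtained by biasing $\tau$ by $W/c$ and then choosing a target in proportion to its contribution to $W$. Let $z_t$ be the point at height $t$ on the line through the chosen target.

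\begin{thm}[Invariance principle for pruning processes]\label{thmprune}
Suppose that the conditions of Theorem \ref{thmmain} hold, and let $\cB^{\rm AP}$ be the Aldous--Pitman pruning process of $\cB$. Then, given $\sS_n$,
\[
(\cT_n(\theta),\theta\ge0)\convd(\cB^{\rm AP}(\theta),\theta\ge0)\qquad\text{in }\bD([0,\infty),\bT)
\]
if and only if $\Lambda_n(z_t)\to t$ in $\bQ_n$-probability for each $t\in(0,1)$.
\end{thm}

For pruned trees, these results can be phrased in terms of the network. Let $\phi$ be the voltage that is $0$ at $o$ and $1$ on $\partial$. Let $\cK$ be the real tree obtained from $K$ by placing each vertex $x$ at height $\phi(x)$. Let $p(x)$ be the probability that $x$ is joined to $\partial$ within its own subtree, and let $x^*$ be the most recent common ancestor of $K\cap\partial$.

\begin{thm}[Equality case of Lyons' inequality]\label{thmperc}
For any sequence of finite trees and retention probabilities with $p_n\to0$, the following are equivalent.
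\begin{enumerate}
\item[\rm(i)] $p_n\sim2C_n$.
\item[\rm(ii)] Given $o\leftrightarrow\partial_n$, we have $p_n(x_n^*)\to0$ in probability.
\item[\rm(iii)] Given $o\leftrightarrow\partial_n$, we have $\cK_n\convd\cB$ in $\bT$.
\end{enumerate}
\end{thm}

Two comments on scope are in order. First, a change of metric is unavoidable at this level of generality, since edges can be subdivided at will without changing the genealogy. Whether $h$ is asymptotically proportional to the generation is a separate question about each model. It is exactly proportional in Example \ref{exbin}, where Theorem \ref{thmprune} reduces to a conditioned form of a case of \cite[Theorem 3]{HW}. Second, we characterise the Brownian limit only, and do not treat the L\'evy trees with infinite degrees that also appear in \cite{HW}.

The proofs have three steps. Theorem \ref{thmdef} comes from two inequalities for a single family, applied to the functions $2c-p$ and $2p-p^2/c$. It implies that families of non-negligible mass are rare when $\eta$ is small. We then show that any tree with martingale masses and no such families is Brownian in the metric given by $h$. This last step uses a depth-first martingale, as in \cite{Po,HP}, and compares it with the height, in the spirit of \cite{MM}. No law of large numbers is needed, because we run the martingale on the clock of its own quadratic variation.

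As applications, we locate the pruned tree inside $T$ by means of the network random walk. We also show that bounded offspring, uniform mortality and subexponential decay of the survival probability force a Brownian genealogy along a set of generations of density one.

Section \ref{secprel} recalls facts about the Brownian tree and constructs $W$. Section \ref{secdef} proves Theorem \ref{thmdef}. Section \ref{secweighted} contains the convergence result for weighted trees, from which Section \ref{secproofs} derives Theorems \ref{thmmain} and \ref{thmprune}. Theorem \ref{thmperc} and the applications are in Section \ref{secappl}.

\section{Preliminaries on real trees and capacities}\label{secprel}

\subsection{Real trees and the Brownian tree}\label{secreal}

For points $y,z$ of a rooted real tree, $|z|$ is the height of $z$ and $y\wedge z$ is the most recent common ancestor. We write $\Gamma$ for the height of the tree. Let $B$ be a standard Brownian motion with running infimum $I$. Let $\bN$ be the law of the tree coded by twice an excursion of $B-I$, under It\^o's measure for the local time $-I$. This is the L\'evy tree with branching mechanism $u^2/2$, and $\bN(\Gamma>a)=2/a$. The tree $\cB$ is the part below height $1$ under $\bN(\,\cdot\,|\,\Gamma>1)$.

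We use the following standard facts, see \cite{DL02,DL05}. Almost everywhere under $\bN$, the branch points are countable, have distinct heights and are dense in every segment. For fixed $t,\eps>0$, almost everywhere no point at height $t$ is a branch point or carries a subtree of height exactly $\eps$. The mass measure has full support. By Bismut's decomposition, the subtrees grafted on the ancestral line of a mass-typical point, given its height, form a Poisson measure with intensity $dt\,\bN$.

To define $\cB^{\rm AP}(\theta)$, let cut points fall on $\cB$ at unit rate per unit length and time. Then take the closure of the component of the root at time $\theta$.

If trees converge in $\bT$ to a tree whose branch points are dense in every segment, then the length of their longest unbranched segment tends to $0$. We will also need a finer property. Let $N_\delta(z)$ be the number of distinct values of $|y\wedge z|$ in $[0,|z|)$, as $y$ ranges over the points with $|y|-|y\wedge z|>\delta$. Let
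\[
F_{\delta,\eps}=\{\text{trees containing a point $z$ with }\delta N_\delta(z)\le2|z|-\eps\}.
\]

\begin{lm}\label{lmcount}
The set $F_{\delta,\eps}$ is closed in $\bT$. For each $\eps>0$, we have $\bP(\cB\in F_{\delta,\eps})\to0$ as $\delta\to0$.
\end{lm}

\begin{proof}
The inequality $N_\delta(z)\ge k$ is witnessed by strict inequalities between the distances of finitely many points. So $N_\delta$ is lower semicontinuous under convergence of pointed trees, and $F_{\delta,\eps}$ is closed by compactness.

Every non-leaf point is an ancestor of a set of positive mass. By Bismut's decomposition and the law of large numbers for Poisson processes, almost surely $\delta N_\delta(w)\to2|w|$ for all non-leaf points $w\in\cB$. Only finitely many points have a height in $(\eps/8)\mathbb Z$ and carry a subtree of height at least $\eps/8$. Every $z$ has such a point, or the root, as an ancestor $w$ within distance $\eps/4$. For small $\delta$, uniformly in $z$, we get $\delta N_\delta(z)\ge\delta N_\delta(w)\ge2|z|-3\eps/4$.
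\end{proof}

\subsection{The optimal additive statistic}\label{secopt}

Put $s(z)=z/(1-z)$ for $z\in[0,1]$, with $s(1)=\infty$. We define numbers $c(x)\in[0,1]$ by backward recursion over generations. For targets, $c(x)=1$. For a family whose members have values $c_1,\dots,c_k$, define $\Phi\in[0,1]$ by
\[
s(\Phi)=s(c_1)+\dots+s(c_k).
\]
For a non-target type $x$, let $c(x)=\bE_x\Phi$, the mean over its family. The members of a family receive the factors
\begin{equation}\label{ai}
a_i=\frac{1-\Phi}{1-c_i}=\frac1{1+(1-c_i)\sum_{j\ne i}s(c_j)} .
\end{equation}
If $r\ge1$ of the $c_i$ equal $1$, we instead give those members the factor $1/r$ and the others the factor $0$. In both cases
\begin{equation}\label{aid}
\sum_ia_ic_i=\Phi\qquad\text{and}\qquad a_i+\sum_{j\ne i}a_jc_j=1 .
\end{equation}

Write $c(v)$ for the value of the type of $v$, and $\Phi(v)$ for the value of its family. Let $V(v)$ be the product of the factors along the line from $\varnothing$ to $v$, with $V(\varnothing)=1$. We set
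\[
W=\sum_{v\text{ target}}V(v),\qquad m(v)=V(v)c(v),\qquad M(v)=V(v)\Phi(v).
\]
By (\ref{aid}), $M(v)$ is the total mass of the children of $v$, and
\begin{equation}\label{hV}
h(v)=1-V(v).
\end{equation}
For non-target $v$, the conditional mean of $M(v)$ given the history of $v$ is $m(v)$. By backward induction, $m(v)$ is the conditional mean of the contribution of the subtree of $v$ to $W$, as in the introduction.

Let $p(x)$ be the success probability from type $x$. For a family whose members have success probabilities $p_i$, we have $\pi=1-\prod_i(1-p_i)$, and $p(x)=\bE_x\pi$. Let $f(z)=1-e^{-2s(z)}$. Then $f(0)=0$, $f'(0)=2$ and
\[
f''(z)=-4z(1-z)^{-4}e^{-2s(z)}.
\]
So $f$ is concave on $[0,1]$, and $2z-f(z)$ is strictly increasing from $0$.

\begin{lm}\label{lmcap}
We have $c=c(\varnothing)=\bE W=\bE W^2$. For all types and families,
\[
c(x)\le p(x)\le f(c(x))\qquad\text{and}\qquad\Phi\le\pi\le f(\Phi).
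\]
\end{lm}

\begin{proof}
Given the history of a target $v$, the conditional mean of $W$ is $V(v)+h(v)=1$. Hence $\bE[YW]=\bE Y$ for every additive $Y$. In particular $\bE W^2=\bE W=c(\varnothing)$. By Cauchy--Schwarz, $(\bE Y)^2\le c(\varnothing)\bE Y^2$, with equality for $Y=W$.

The bounds follow by induction. If $c_i\le p_i\le f(c_i)$, then
\[
1-f(\Phi)=\prod_ie^{-2s(c_i)}\le1-\pi\le\prod_i\frac1{1+s(c_i)}\le1-\Phi .
\]
Now take means and use the concavity of $f$.
\end{proof}

These bounds are those of Theorem \ref{lyons} in the present setting. See \cite{BPP} for another approach to the factor $2$.

\begin{ex}\label{exbin}
Let each individual have $0$ or $2$ children with equal probability, and let generation $n$ be the target. An individual $j$ generations below the target has value $1/(j+1)$. So $c=1/(n+1)$, all masses equal $1/(n+1)$, and generation $k$ has height $k/(n+1)$. The statistic $(n+1)W$ is the size of generation $n$. Statements (a), (c) and (d) of Theorem \ref{thmmain} are then the classical theorems, and the constant rates $\lambda=1/n$ satisfy the condition of Theorem \ref{thmprune}.
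\end{ex}

\section{The deficit in Lyons' inequality}\label{secdef}

\subsection{Two inequalities for a single family}

For a family with values $c_i\le p_i\le f(c_i)$, $1\le i\le k$, let
\[
\Pi_i=\prod_{j\ne i}(1-p_j)\qquad\text{and}\qquad P_2=\pi-\sum_ip_i\Pi_i .
\]
Thus $P_2$ is the probability that at least two members succeed. Put $H(p,c)=2p-p^2/c$, with $H(0,0)=0$.

\begin{lm}\label{lmA}
We have $2\Phi-\pi\le\sum_i\Pi_i(2c_i-p_i)+\pi P_2$.
\end{lm}

\begin{proof}
Put $d_i=2c_i-p_i\in[0,p_i]$. For $k\le1$ there is equality. For $k=2$, the definition of $\Phi$ gives $\Phi=c_1+c_2-2c_1c_2+c_1c_2\Phi$. Since $4c_1c_2=(p_1+d_1)(p_2+d_2)$, we obtain
\[
2\Phi-\pi-(1-p_2)d_1-(1-p_1)d_2=2c_1c_2\Phi-d_1d_2 .
\]
As $(p_1-d_1)(p_2-d_2)\ge0$, we have $2c_1c_2\le p_1p_2+d_1d_2$. So the right-hand side is at most $\Phi p_1p_2\le\pi P_2$.

For $k\ge3$, let $\Phi',\pi',P_2'$ refer to the first $k-1$ members. Apply the case of two members to the pairs $(\Phi',\pi')$ and $(c_k,p_k)$, and bound $2\Phi'-\pi'$ by induction. The claim follows because $\pi'\le\pi$ and $P_2=(1-p_k)P_2'+\pi'p_k$.
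\end{proof}

\begin{lm}\label{lmB}
We have $H(\pi,\Phi)\ge\sum_i\Pi_iH(p_i,c_i)+\frac13\pi P_2$.
\end{lm}

\begin{proof}
Members with $c_i=0$ can be dropped, and the empty family is trivial. The case $c_i=1$ follows by letting $p_i=c_i\uparrow1$. So assume $0<c_i<1$. Put
\[
x_i=-\log(1-p_i),\qquad y_i=2s(c_i),\qquad X=\sum_ix_i,\qquad Y=\sum_iy_i .
\]
Then $x_i\le y_i$, and $(X,Y)$ corresponds to $(\pi,\Phi)$ in the same way as $(x_i,y_i)$ to $(p_i,c_i)$. In these variables,
\[
e^xH=2\sinh x-\frac{4(\cosh x-1)}{y}=x\kappa(x)+\frac{4(\cosh x-1)}{x^2}\Big(x-\frac{x^2}y\Big),
\]
where $\kappa(x)=\int_0^1(4u-2)\cosh(xu)\,du$.

The last term at $(X,Y)$ is at least the sum of its values at the $(x_i,y_i)$. Indeed, $(\cosh x-1)/x^2$ is increasing, each $x_i-x_i^2/y_i$ is nonnegative, and $X^2/Y\le\sum_ix_i^2/y_i$.

Let $\beta(x)=\int_0^1e^{xu}du$. Then $e^X\Pi_i=e^{x_i}$ and $e^XP_2=\sum_ix_i(\beta(X)-\beta(x_i))$. After multiplying the claim by $e^X$, it therefore suffices to show that $g=\kappa-\pi\beta/3$ satisfies
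\begin{equation}\label{gmax}
g(x)\le g(X),\qquad0\le x\le X .
\end{equation}

The function $u^2(4u-3)$ has integral zero over $[0,1]$ and changes sign once, from negative to positive. Hence
\begin{equation}\label{kappa}
\kappa''(x)\ge\int_0^1u^2\cosh(xu)\,du\ge\tfrac12\beta''(x).
\end{equation}
So $g$ is convex, and we need only check (\ref{gmax}) at $x=0$. Since $\kappa(0)=\kappa'(0)=0$, the first inequality in (\ref{kappa}) gives $X\kappa(X)\ge\sinh X-X$. It remains to see that
\[
G(X)=3(\sinh X-X)-(1-e^{-X})(e^X-1-X)\ge0 .
\]
This holds because $G(0)=G'(0)=0$ and $G''(X)=\sinh X-Xe^{-X}\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmdef}}

Let $R(x)=\bE_x[\pi(v^*);\sS]$, so that $R=R(\varnothing)=\eta p$. For a target, $R(x)=p(x)=c(x)=1$. Otherwise, let $R^+$ be the same expectation given the first family. On $\sS$, either exactly one child succeeds, or $v^*$ is the progenitor. Hence
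\[
R(x)=\bE_xR^+,\qquad R^+=\sum_i\Pi_iR(x_i)+\pi P_2,
\]
where the $x_i$ are now the types of the children. Lemma \ref{lmA} and backward induction give
\begin{equation}\label{Rlower}
R^+\ge2\Phi-\pi\qquad\text{and}\qquad R(x)\ge2c(x)-p(x).
\end{equation}
By Cauchy--Schwarz, $H(p(x),c(x))\ge\bE_xH(\pi,\Phi)$. So Lemma \ref{lmB} and backward induction give $H(p(x),c(x))\ge R(x)/3$. At the progenitor, these are the two inequalities of the theorem.

If $\tau$ never contains more than one target, then $p=c$ and $\eta=1$, so the lower bound is attained.

Finally, let the progenitor have $\lfloor tn\rfloor$ children, each starting the process of Example \ref{exbin}. By Kolmogorov's estimate $p_i\sim2/n$, so the upper bound just proved gives $R(x_i)=o(1/n)$. As $n\to\infty$,
\[
p\to1-e^{-2t},\qquad c\to\frac t{1+t},\qquad\eta\to1-(1+2t)e^{-2t}.
\]
As $t\to0$, the limit of $2-p/c$ is asymptotic to $2t^2/3$ and that of $\eta$ to $2t^2$. So $1/3$ is optimal.\qed

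\subsection{Heavy families}

Fix $\eps\in(0,1/2]$. We call $v$ \emph{heavy} if $V(v)>\eps$ and $\Phi(v)>\eps$. Every $v$ with $M(v)>\eps$ is heavy. Write $R^+(v)$ for the value of $R^+$ at the family of $v$.

\begin{lm}\label{lmheavy}
Let $\cL\subseteq\tau$ be an antichain of non-target individuals, where membership of $v$ is determined by its history and its family. Suppose that each $v\in\cL$ has $V(v)>\eps$ and no heavy strict ancestor. Then
\begin{equation}\label{isol}
\bE\sum_{v\in\cL}R^+(v)\le\eps^{-5}\eta p .
\end{equation}
Consequently,
\begin{equation}\label{heavy}
\bP(\tau\text{ contains a heavy individual})\le\frac{\eta p}{\eps^5(2\eps-f(\eps))}.
\end{equation}
\end{lm}

\begin{proof}
Since $V$ is nonincreasing along lines of descent, the strict ancestors of $v\in\cL$ have $\Phi\le1/2$. In such a family, $c_i\le1/2$ and $\sigma_i:=\sum_{j\ne i}s(c_j)\le1$. By Lemma \ref{lmcap} and (\ref{ai}),
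\[
\Pi_i\ge e^{-2\sigma_i}\ge(1+\sigma_i/2)^{-5}\ge a_i^5 .
\]
So, given the history of $v$, there is no target outside its subtree with probability at least $V(v)^5\ge\eps^5$. This event is conditionally independent of the subtree. On $\sS$ it occurs for at most one $v\in\cL$, and then $v^*$ is the most recent common ancestor of the targets above that $v$. This proves (\ref{isol}).

For (\ref{heavy}), take the heavy individuals that have no heavy strict ancestor. By (\ref{Rlower}), each has $R^+\ge2\Phi-f(\Phi)\ge2\eps-f(\eps)$.
\end{proof}

\section{Convergence of weighted trees}\label{secweighted}

In this section there are no targets, and the masses need not be the optimal ones.

\begin{defn}[Weighted tree]
A \emph{weighted tree} is an almost surely finite multitype branching tree in which each type has a mass $m\ge0$. The total mass $M(v)$ of the children of $v$ is at most $2$, and its conditional mean given the type of $v$ is $m(v)$. The progenitor has mass $c>0$.
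\end{defn}

As before, $h(v)$ is the total mass of the siblings of $v$ and of its ancestors, and we regard the tree as a real tree with height function $h$. We put $M^*=\max_vM(v)$.

\begin{thm}\label{thmweighted}
Consider weighted trees with $c_n\to0$ such that
\begin{equation}\label{L}
\bP(M_n^*>\eps)=o(c_n)\qquad\text{for all }\eps>0 .
\end{equation}
Then $\bP(\Gamma_n>a)\sim2c_n/a$ for every $a>0$. Given $\Gamma_n>a$, the trees converge in distribution in $\bT$ to $\bN(\,\cdot\,|\,\Gamma>a)$.
\end{thm}

Throughout the proof, we reverse the order of each family with probability $1/2$, independently. This does not change the real tree. We write $h(v)=l(v)+r(v)$, where $l$ and $r$ count the siblings to the left and to the right of the line of $v$.

\subsection{The spine and left--right symmetry}

We use the spine of \cite{LPP}. It is a random infinite history, whose law $\bQ$ is given by
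\[
\bQ[g(\text{history up to generation }k)]=\frac1c\,\bE\sum_{v\text{ in generation }k}m(v)\,g(\text{history of }v).
\]
These laws are consistent because mass is preserved in mean. Let $\Gamma(v)$ be the maximum of $h(w)-h(v)$ over all $w$ in the subtree of $v$.

\begin{lm}\label{lmspine}
For every measurable set $\cA$ of histories and every $\eps>0$,
\[
\bP(\text{some $v$ with history in $\cA$ has }\Gamma(v)>\eps)\le\frac{4c}\eps\,\bQ(\text{the spine visits }\cA).
\]
\end{lm}

\begin{proof}
Explore the subtree of $v$ in depth-first order. The total mass of the individuals that have been discovered but whose families are still unknown is a nonnegative martingale starting from $m(v)$. When $w$ is visited, it is at least $r(w)-r(v)$. By the maximal inequality, this difference exceeds $\eps/2$ for some $w$ with probability at most $2m(v)/\eps$. The same holds for $l$. So $\Gamma(v)>\eps$ has conditional probability at most $4m(v)/\eps$.

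Sum this bound over the individuals that are the first on their line to have a history in $\cA$. Their expected total mass is $c\,\bQ(\text{the spine visits }\cA)$.
\end{proof}

\begin{lm}\label{lmlr}
Under {\rm(\ref{L})}, we have $\bP(\max_v|l(v)-r(v)|>3\eps)=o(c_n)$ for all $\eps>0$.
\end{lm}

\begin{proof}
Fix $b>0$ and $\gamma\in(0,\eps)$. Let $D(v)$ be the sum of the increments of $l-r$ along the line of $v$, keeping only the steps whose parent $u$ has $M(u)\le\gamma$ and $h(u)\le b$.

Reversing a family preserves all masses and changes the sign of the increment. So $D$ is a martingale along the spine. Each of its increments is bounded in absolute value both by $\gamma$ and by the increment of $h$. Its quadratic variation is therefore at most $\gamma(b+\gamma)$, and
\[
\bQ(\sup|D|>\eps)\le\gamma(b+\gamma)/\eps^2 .
\]

Suppose that $M^*\le\gamma$, that $\Gamma\le b$, and that no $v$ has both $|D(v)|>\eps$ and $\Gamma(v)>\eps$. Then $D=l-r$ everywhere, and $|l-r|\le\eps+\gamma+\eps$. By Lemma \ref{lmspine}, the probability in the statement is at most
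\[
\bP(M_n^*>\gamma)+\frac{4c_n}b+\frac{4c_n\gamma(b+\gamma)}{\eps^3}.
\]
Divide by $c_n$. Then let $n\to\infty$, $\gamma\to0$ and $b\to\infty$, in this order.
\end{proof}

\subsection{The depth-first martingale and the proof of Theorem \ref{thmweighted}}

Take a sequence of independent copies of the $n$th tree, and list all their individuals $v_0,v_1,\dots$ in depth-first order. Let $J_k\ge1$ be the index of the tree containing $v_k$. Put
\[
X_k=\sum_{j<k}\big(M(v_j)-m(v_j)\big),\qquad A_k=\sum_{j<k}\big(M(v_j)-m(v_j)\big)^2,\qquad\underline X_k=\min_{j\le k}X_j .
\]
Then $X$ is a martingale with increments bounded by $2$, and $X_k=m(v_k)+r(v_k)-J_kc_n$. A new tree starts only at times when $X_k=\underline X_k$. Moreover,
\begin{equation}\label{stack}
0\le\underline X_k+J_kc_n\le c_n\qquad\text{and}\qquad|X_k-\underline X_k-r(v_k)|\le m(v_k)+c_n .
\end{equation}

The trees contribute independent, identically distributed, positive amounts to $A$. So the stopping times $k(t)=\min\{k\colon A_k>t\}$ are finite. As $A_{k(t)}\le t+4$, the process $B^n_t=X_{k(t)}$ is a square-integrable martingale.

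By Doob's inequality and (\ref{stack}), the variables $c_nJ_{k(t)}$ are tight for each $t$. We can thus apply (\ref{L}) and Lemma \ref{lmlr} with a union bound over $O(1/c_n)$ trees. Among the trees visited up to step $k(t)$, the largest family mass and the largest value of $|l-r|$ tend to $0$ in probability. In particular,
\begin{equation}\label{hX}
\max_{k\le k(t)}\big|h(v_k)-2(X_k-\underline X_k)\big|\to0\qquad\text{in probability.}
\end{equation}
Also $B_0^n$ and the largest jump of $B^n$ on $[0,t]$ tend to $0$ in $L^1$, and $[B^n]_t\to t$ in probability. These are the hypotheses of the martingale central limit theorem \cite[Theorem 7.1.4(a)]{EK}. So $B^n$ converges in distribution to a standard Brownian motion $B$, with running infimum $I$.

By Skorohod's representation, we may assume that all these convergences are almost sure. Let $(g,d)$ be the first excursion interval of $2(B-I)$ with maximum above $a$. Almost surely, the maximum over $[0,g]$ is strictly below $a$, and $I_{g-\delta}>I_g=I_d>I_{d+\delta}$ for all small $\delta>0$.

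Fix a small $\delta$ and let $n$ be large. The individuals with $A_k\in[g+\delta,d-\delta]$ belong to a single tree, since $X>\underline X$ there. By (\ref{stack}), all individuals of this tree have $A_k\in[g-\delta,d+\delta]$. By (\ref{hX}), it is the first tree with height above $a$.

The index $G_n$ of this tree is geometric with parameter $\bP(\Gamma_n>a)$. By (\ref{stack}), $c_nG_n\to-I_g$, which is exponential with rate $2/a$. This proves $\bP(\Gamma_n>a)\sim2c_n/a$.

The tree itself has the conditional law in the statement. For $v_i,v_j$ in it with $i\le j$,
\[
0\le\min_{i\le k\le j}h(v_k)-h(v_i\wedge v_j)\le M^*,
\]
and all its edges have length at most $M^*$. Match $v_k$ with the point of $[g,d]$ nearest to $A_k$. These points become dense, and by (\ref{hX}) the distortion of the matching tends to $0$. So the tree converges to the tree coded by $2(B-I)$ on $[g,d]$, which has law $\bN(\,\cdot\,|\,\Gamma>a)$.\qed

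\section{Proofs of Theorems \ref{thmmain} and \ref{thmprune}}\label{secproofs}

\subsection{Branching processes and the proof of Theorem \ref{thmmain}}\label{secmain}

We return to the optimal masses, and show that (a)--(d) are all equivalent to (\ref{L}). Conditions (a) and (b) are equivalent by Theorem \ref{thmdef}, and (b) implies (\ref{L}) by (\ref{heavy}).

\medskip\noindent\emph{Condition {\rm(\ref{L})} implies {\rm(a)}, {\rm(c)} and {\rm(d)}.}
We have $c_n=\bE M_n(\varnothing)\le\eps+\bP(M_n^*>\eps)$ for all $\eps>0$, so $c_n\to0$.

Include $V$ in the type. Let each target $v$ start an independent critical binary Galton--Watson tree, all of whose individuals have mass $m(v)$. This gives a weighted tree $\widehat\cT_n$, whose height we denote by $\widehat\Gamma_n$. Its family masses are at most $2M_n^*$, so Theorem \ref{thmweighted} applies.

By (\ref{hV}), the event $\{\widehat\Gamma_n>1\}$ is contained in $\sS_n$. Its probability is asymptotic to $2c_n$, while $p_n\le2c_n$. This proves (a). It also shows that conditioning on the two events gives laws whose total variation distance tends to $0$. The part of $\widehat\cT_n$ below height $1$ is within distance $2M_n^*$ of $\cT_n$, so (d) follows.

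The $k$th generation above a target of mass $m$ has height $1+(k-1)m$. By Kolmogorov's estimate, the probability that this binary tree exceeds height $1+\delta$ is asymptotic to $2m/\delta$ as $m\to0$. The masses of the targets sum to $W_n$. Conditioning on $\tau_n$, and using (\ref{L}) and $\bE W_n=c_n$, we obtain
\[
\bE\big[1-e^{-2W_n/\delta}\big]=\bP(\widehat\Gamma_n>1+\delta)+o(c_n)=\frac{2c_n}{1+\delta}+o(c_n).
\]
Dividing by $p_n$ shows that $2W_n\convd{\rm Exp}(1)$ given $\sS_n$. Since $\bE[W_n|\sS_n]=c_n/p_n\to1/2$, this is (c).

\medskip\noindent\emph{Condition {\rm(c)} implies {\rm(a)}.}
By Lemma \ref{lmcap}, the variable in (c) has conditional second moment $p_n/c_n$. Fatou's lemma gives $\liminf p_n/c_n\ge2$.

\medskip\noindent\emph{Condition {\rm(d)} implies {\rm(\ref{L})}.}
Explore $\tau$ in breadth-first order until a family of mass greater than $\eps$ is found. From there, as long as the current family consists of a single non-target child, pass to the family of that child. The successive family masses form a martingale in $[0,1]$. So the last of these families has mass greater than $\eps/2$ with probability at least $\eps/2$.

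Suppose that it does. If it consists of a single target, that target's final segment is longer than $\eps/2$. Otherwise it has at least two members, and the edge to the lightest is longer than $\eps/4$. In both cases $\sS$ has conditional probability at least $\pi\ge\Phi\ge M>\eps/2$. Therefore
\[
\bP(\cT_n\text{ has an unbranched segment of length }\eps/4\,|\,\sS_n)\ge\frac{\eps^2}{4p_n}\,\bP(M_n^*>\eps).
\]
Under (d), the left-hand side tends to $0$. As $p_n\le2c_n$, this gives (\ref{L}).\qed

\subsection{Pruning processes and the proof of Theorem \ref{thmprune}}

Let $L(v)$ be the sum of the rates $\lambda$ along the line from $\varnothing$ to $v$. Then $\Lambda(z)=L(v)$ if $z$ lies on the edge leading to $v$, or on the final segment of a target $v$, lower ends excluded. The history of the chosen target under the law $\bQ$ of the introduction is the spine of $\widehat\cT$, stopped at its target. By (\ref{L}), the longest edge or final segment of $\cT_n$ tends to $0$ in probability given $\sS_n$.

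\subsubsection{Sufficiency}

Fix $t\in(0,1)$ and $\delta,\eps>0$. Consider the individuals $v$ that are the first on their line with $h(v)\ge t$ and that have $|L(v)-t|>\delta$. The spine visits this set with probability tending to $0$. By Lemma \ref{lmspine}, with conditional probability tending to $1$ given $\sS_n$, none of them has $\Gamma(v)>\eps/2$. Apply this to a fine grid of values of $t$ and use the monotonicity of $L$. We obtain, for each $\eps>0$,
\begin{equation}\label{Lh}
\max\{|L(v)-h(v)|\colon v\in\tau_n,\ \Gamma(v)>\eps\}\to0\qquad\text{in probability, given }\sS_n .
\end{equation}

By Skorohod's representation and conditioning on the trees, it suffices to treat deterministic trees $\cT_n\to\cB$ with vanishing edge lengths that satisfy (\ref{Lh}). As in \cite{HW}, we restrict to a finite subtree before pruning.

Choose non-leaf points $y_1,\dots,y_k\in\cB$ which, together with the root, span an $\eps$-dense subtree $\cB'$. Choose individuals $u_1^n,\dots,u_k^n$ that converge to these points. They span a subtree $\cT_n'$ that is $2\eps$-dense for large $n$. The nearest point of such a subtree to a given point is an ancestor of that point. So restriction to these subtrees changes the pruning processes by at most $2\eps$, uniformly in $\theta$.

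Let $\cT_n''$ be the combinatorial tree spanned by the $u_i^n$, with the edge to $u$ given length $\lambda(u)$. In the Aldous--Pitman pruning of $\cT_n''$, the first cut on this edge arrives at rate $\lambda(u)$, and we use it as the removal time of $u$. By (\ref{Lh}), the two height functions are uniformly close, and all edges are short in both. So the pruning processes of $\cT_n'$ and $\cT_n''$ are at a distance that tends to $0$, uniformly in $\theta$.

It remains to compare $\cT_n''$ with $\cB'$. For each non-empty $A\subseteq\{1,\dots,k\}$, the points whose marked descendants are exactly those indexed by $A$ form a segment, possibly empty. Its length is a continuous function of the distances between the root and the marked points. Hence its length in $\cT_n''$ converges to its length in $\cB'$. Use the same cuts on the common initial part of each pair of segments. With probability tending to $1$, no other cut occurs in a given bounded time interval. The two pruning processes are then uniformly close on that interval. Letting $\eps\to0$ completes this direction.

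\subsubsection{Necessity}

We first note that $\cB^{\rm AP}(\theta)$ almost surely has only one root-preserving isometric embedding into $\cB$. Indeed, each branch point of $\cB$ that lies in $\cB^{\rm AP}(\theta)$ is almost surely a branch point of this subtree, and these points are dense in it. An embedding must fix them, because the branch points of $\cB$ have distinct heights.

Fix $t,\eps>0$ with $t+\eps<1$. Let $Y_n$ be the set of points of $\cT_n$ at height $t$ that carry a subtree of $\cT_n$ of height greater than $\eps$. Define $Y\subseteq\cB$ in the same way. These sets are finite and, on $\sS_n$, non-empty.

For $\theta$ outside a countable set, the pairs of isometry classes $(\cT_n,\cT_n(\theta))$ converge in distribution to $(\cB,\cB^{\rm AP}(\theta))$. Realise this convergence almost surely, and embed the trees so that $\cT_n\to\cB$ in the Hausdorff sense. Every subsequential Hausdorff limit of $\cT_n(\theta)$ is a copy of $\cB^{\rm AP}(\theta)$ inside $\cB$, and so equals $\cB^{\rm AP}(\theta)$.

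By Section \ref{secreal}, the points of $Y_n$ converge bijectively to those of $Y$. Almost surely, no point of $Y$ is a branch point, and each lies either outside $\cB^{\rm AP}(\theta)$ or strictly below one of its points. Therefore $\#(Y_n\cap\cT_n(\theta))\to\#(Y\cap\cB^{\rm AP}(\theta))$. Dividing by $\#Y_n$ and taking means gives
\[
\bE\Big[\frac1{\#Y_n}\sum_{z\in Y_n}e^{-\theta\Lambda_n(z)}\,\Big|\,\sS_n\Big]\to e^{-\theta t}.
\]
So the value of $\Lambda_n$ at a uniform point of $Y_n$ tends to $t$ in probability.

Let $E_n$ be the event that $|\Lambda_n(z)-t|>\delta$ for some $z\in Y_n$. As $\#Y_n$ is tight, $\bP(E_n|\sS_n)\to0$. The point $z_t$ always belongs to $Y_n$. Thus, by Cauchy--Schwarz,
\[
\bQ_n(|\Lambda_n(z_t)-t|>\delta)\le c_n^{-1}\bE[W_n;E_n]\le\sqrt{2\,\bP(E_n|\sS_n)}\to0 .
\]
This completes the proof of Theorem \ref{thmprune}.\qed

\section{Applications}\label{secappl}

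\subsection{Pruned trees and the proof of Theorem \ref{thmperc}}\label{secperc}

We take both the vertices and the edges of $T$ as types, with $\partial$ as the set of targets. The family of a vertex is the list of edges above it. The family of an edge $e$ is its upper end $y$ with probability $q_e$, and is empty otherwise. Then $v^*=x^*$ and $\pi(v^*)=p(x^*)$. So (ii) is condition (b) of Theorem \ref{thmmain}.

The recursion of Section \ref{secopt} reads
\[
s(c(x))=\sum_{e\text{ above }x}s(c(e)),\qquad\frac1{s(c(e))}=\frac{1-q_e}{q_e}+\frac1{q_e\,s(c(y))},
\]
where the sum is over the edges with lower end $x$. These are the parallel and series laws. Hence $s(c(x))$ is the effective conductance from $x$ to $\partial$ in its subtree, divided by $\bP(o\leftrightarrow x)$. In particular $c=C/(1+C)$. Since $c_n\le p_n\to0$, statement (i) is condition (a).

The functions $V$, $m$ and $h$ are now deterministic. Put $U=V-m$. For an edge $e$ from $x$ to $y$, we have $U(e)=U(x)$ by (\ref{ai}), and the series law gives
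\[
\frac{U(y)}{U(x)}=\frac{1-c(y)}{1-q_ec(y)}=\frac{1-\phi(y)}{1-\phi(x)} .
\]
So $U=(1-c)(1-\phi)$ on vertices. Equivalently,
\begin{equation}\label{hphi}
h(x)=c+(1-c)\phi(x)-m(x).
\end{equation}
Under (\ref{L}), the heights $h$ and $\phi$ are therefore uniformly close on $K_n$. So (i) implies (iii), by Theorem \ref{thmmain}.

For the converse we need a bound on side branches. Let $e$ be an edge with lower end $x$, and divide all conductances by $\bP(o\leftrightarrow x)$. The current through $e$ is then
\[
i(e)=s(c(e))(1-\phi(x))=\frac{m(e)}{1-c}.
\]
On the branch starting with $e$, the function $g=\min\{1,(\phi-\phi(x))/\delta\}$ has Dirichlet energy at most $\delta^{-1}\sum_{e'}i(e')\,\nabla g(e')\le i(e)/\delta$. Apply Dirichlet's principle and Theorem \ref{lyons} to this branch, stopped where the voltage first exceeds $\phi(x)+\delta$. This gives
\begin{equation}\label{side}
\bP(x\text{ is joined through $e$ to a vertex of voltage}>\phi(x)+\delta)\le\frac{2m(e)}{(1-c)\delta}.
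\end{equation}

Now suppose that (iii) holds and (\ref{L}) fails. Each positive family mass is the mass of a vertex of $K$. So there are $\eps,\gamma>0$ such that, along a subsequence, $K_n$ contains a vertex of mass greater than $\eps$ with probability at least $\gamma p_n$.

Condition on $y$ being the first such vertex in depth-first order. The side branches along the path to $y$, and the subtree of $y$, remain independent. The branches on the left are conditioned on decreasing events, and the rest are unconditioned. By Harris' inequality, (\ref{side}) still holds for each side branch.

The masses of the side edges add up to $h(y)$. So $N_\delta(y)$, computed in $\cK_n$, is bounded by a sum of independent indicators. By (\ref{hphi}), for large $n$ the mean of this sum is at most
\[
\frac{2h(y)}{(1-c_n)\delta}\le\frac{2\phi(y)-3\eps/2}\delta ,
\]
and its variance is at most $2/\delta$. For $\delta\le\eps^2/16$, Chebyshev's inequality shows that $\delta N_\delta(y)\le2\phi(y)-\eps$ with probability at least $1/2$. Independently, $y$ is joined to $\partial_n$ in its subtree with probability $p(y)\ge m(y)>\eps$. Hence
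\[
\bP(\cK_n\in F_{\delta,\eps}\,|\,o\leftrightarrow\partial_n)\ge\gamma\eps/2
\]
along the subsequence. As $F_{\delta,\eps}$ is closed, $\bP(\cB\in F_{\delta,\eps})\ge\gamma\eps/2$ for all small $\delta$. This contradicts Lemma \ref{lmcount}. So (iii) implies (\ref{L}), and hence (i).\qed

\medskip

Under these conditions, Lyons' comparison between percolation and random walk becomes asymptotically exact. For $A\subseteq\partial$, let $C(A)$ be the effective conductance between $o$ and $A$. Then $C(A)/C$ is the probability that an excursion from $o$ of the network random walk visits $A$, given that it visits $\partial$.

\begin{cor}
Suppose that the conditions of Theorem \ref{thmperc} hold, and fix $t<1$. Then
\[
\bP(o\leftrightarrow A\,|\,o\leftrightarrow\partial_n)=\frac{C_n(A)}{C_n}+o(1),
\]
uniformly over the sets $A$ that consist of all points of $\partial_n$ above some collection of vertices of voltage at most $t$.
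\end{cor}

\begin{proof}
We may take the collection to be an antichain $\cL$. With $A$ as the set of targets, Lemma \ref{lmcap} and (\ref{Rlower}) give $0\le2c(A)-p(A)\le R(A)$. So it suffices to show that $R(A)=o(p_n)$ uniformly.

Fix $\eps<(1-t)/2$, and define heavy individuals with respect to $\partial_n$. For large $n$, all vertices of voltage at most $t$ have $V>\eps$. By (\ref{heavy}), the event that there is a heavy individual contributes $o(p_n)$ to $R(A)$. Outside this event, let $x$ be the most recent common ancestor of $K_n\cap A$. If $\phi(x)\le t$, then $p(x)\le2c(x)\le2\eps$, and this case contributes at most $2\eps p_n$. Otherwise $x$ is the most recent common ancestor of all targets reached above one vertex of $\cL$. By (\ref{isol}), this case contributes at most $\eps^{-5}\eta_np_n$. Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Branching processes without ergodicity}

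Condition (b) can often be checked without computing $p$ or $c$. Consider a branching process on any standard Borel type space, with generation sizes $Z_n$ and a fixed initial type. Take generation $n$ as the target, and suppose that $p_n=\bP(Z_n>0)>0$ for all $n$. The following result assumes no irreducibility, eigenfunction or recurrence of types.

\begin{cor}
Suppose that each individual has at most $b$ children, and that
\[
\eps_k:=\sup_x\bP_x(Z_k>0)\to0 .
\]
\begin{enumerate}
\item[\rm(i)] Along any subsequence, the conditions of Theorem \ref{thmmain} hold if and only if $Z_n\to\infty$ in probability given $Z_n>0$.
\item[\rm(ii)] They hold if $p_{n+1}/p_n\to1$.
\item[\rm(iii)] They hold along a set of integers of density one if $n^{-1}\log p_n\to0$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) If $v^*$ lives before generation $n-k$, then $\pi(v^*)\le b\eps_k$. Otherwise $Z_n\le b^k$. So
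\[
\eta_n\le b\eps_k+\bP(Z_n\le b^k\,|\,Z_n>0),
\]
which gives sufficiency. Conversely, $W_n\le M_n^*Z_n$. Under the conditions of the theorem and given $Z_n>0$, we have $M_n^*\to0$ in probability, while $W_n$ has a positive limit in distribution.

(ii) and (iii) Fix $k$ with $\eps_k\le1/2$. For every $j$,
\[
p_n-p_{n+k}\ge2^{-j}\,\bP(0<Z_n\le j).
\]
So (i) applies along any sequence on which $p_{n+k}/p_n\to1$. This gives (ii). For (iii), the nonnegative numbers $\log(p_n/p_{n+k})$, $n\le N$, have sum at most $-k\log p_{N+k}=o(N)$. They therefore tend to $0$ along a set of density one.
\end{proof}

\end{document}
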